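\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{df}[thm]{Definition}

\def\bbC{\mathbb{C}}
\def\bbZ{\mathbb{Z}}
\def\bbV{\mathbb{V}}
\def\calO{\mathcal{O}}
\def\calB{\mathcal{B}}
\def\calE{\mathcal{E}}
\def\calK{\mathcal{K}}
\def\calS{\mathcal{S}}
\def\bfA{\mathbf{A}}
\def\frakp{\mathfrak{p}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Ext{\mathrm{Ext}}
\def\inc{\mathrm{inc}}
\def\tr{\mathrm{tr}}
\def\Zuc{\mathrm{Zuc}}
\def\perf{\mathrm{perf}}

\title{Affine category O, change of level and Zuckerman functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kazhdan--Lusztig tensor product makes the parabolic category $\calO$ of affine $\mathfrak{gl}_N$ at level $-N-e$ a categorical representation of $\widetilde{\mathfrak{sl}}_e$. Maksimau showed that its functors $E_i$, $F_i$ are Koszul dual to Zuckerman functors on a subcategory $\bfA$, if $e>2$ and the parabolic type is large. We prove this on the whole category, for every $e\geqslant2$ and every parabolic type.

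The main step is a proof of his conjecture expressing $F_i$ through the functors at level $-N-e-1$. We also prove its strong form: the change of level is an equivalence of categorical representations. This follows from a uniqueness theorem for categorical actions on the deformed category $\calO$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $N\geqslant2$, $e\geqslant2$ and a composition $\nu$ of $N$. Write $O^\nu_{-e}=\bigoplus_\mu O^\nu_\mu$ for the integral parabolic category $\calO$ of $\widehat{\mathfrak{gl}}_N$ at level $-N-e$. Its standard modules $\Delta^\lambda$ are labelled by the $\rho$-shifted highest weights $\lambda\in\bbZ^N$, and $\mu$ counts the coordinates of $\lambda$ in each class modulo $e$. By \cite{VV,RSVV}, this category is a categorical representation of $\widetilde{\mathfrak{sl}}_e$. The structure consists of biadjoint functors $E=\bigoplus E_i$ and $F=\bigoplus F_i$, where
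$$
E_i\colon O^\nu_\mu\to O^\nu_{\mu+\alpha_i},\qquad F_i\colon O^\nu_\mu\to O^\nu_{\mu-\alpha_i},\qquad i\in[0,e-1],
$$
and of endomorphisms $X$ of $F$ and $T$ of $F^2$. By \cite{SVV}, the Koszul dual of $O^\nu_\mu$ is a category $O^\mu_{\nu,+}$ at a positive level.

The problem posed by Maksimau in \cite{M2} is to show that $E_i$ and $F_i$ are Koszul dual to Zuckerman functors. He reduced it to a comparison of two levels. Fix $k\in[0,e-1]$. Let $\Upsilon\colon\bbZ\to\bbZ$ be the increasing injection that fixes $0$ and whose image omits exactly the class of $k+1$ modulo $e+1$. A bar will indicate that $e$ is replaced by $e+1$. Fiebig's theorem gives an equivalence
$$
\theta\colon O^\nu_{-e}\to O'^{\,\nu},\qquad \Delta^\lambda\mapsto\Delta^{\Upsilon(\lambda)},
$$
onto a direct factor $O'^{\,\nu}$ of $\overline O^\nu_{-(e+1)}$. By \cite[Thm.~3.5]{M1}, this factor inherits a categorical representation $(E',F',X',T')$ of $\widetilde{\mathfrak{sl}}_e$, with
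$$
F'_k=\overline F_{k+1}\overline F_k,\quad E'_k=\overline E_k\overline E_{k+1},\qquad
F'_i=\overline F_{\Upsilon(i)},\quad E'_i=\overline E_{\Upsilon(i)}\quad(i\ne k).
$$
Conjecture 1.1 of \cite{M2} says that $\theta F_k\simeq F'_k\theta$. The stronger question whether the two categorical representations agree is raised there too. We prove both statements.

\begin{thm}\label{thm:A}
For all $e\geqslant2$, $\nu$, $k$ and $i$ we have $\theta F_i\simeq F'_i\theta$ and $\theta E_i\simeq E'_i\theta$. In particular, \cite[Conj.~1.1]{M2} is true.
\end{thm}

\begin{thm}\label{thm:B}
The isomorphism $\theta F\simeq F'\theta$ can be chosen to intertwine $X$ with $X'$ and $T$ with $T'$. Thus $\theta$ is an equivalence of categorical representations.
\end{thm}

We then solve the original problem, with one family of dualities for all $\mu$ and $i$. A tilde denotes a graded version. We do not truncate the categories, so at the positive level we use perfect complexes. The derived Zuckerman functors $\Zuc^\pm_i$ are defined in Section \ref{subs:pos}.

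\begin{thm}\label{thm:C}
For all $e\geqslant2$ and $\nu$ there are Koszul duality equivalences
$$
\calK_\mu\colon D^b(\widetilde O^\nu_\mu)\to D^{\perf}(\widetilde O^\mu_{\nu,+})
$$
and graded lifts $\widetilde E_i$, $\widetilde F_i$ such that, for all $\mu$ and $i$,
$$
\calK_{\mu-\alpha_i}\widetilde F_i\simeq\Zuc_i^+\,\calK_\mu,\qquad
\calK_{\mu+\alpha_i}\widetilde E_i\simeq\Zuc_i^-\,\calK_\mu.
$$
\end{thm}

The best earlier results that we know are those of \cite{M2}. They give the decomposition of $F_k$ and the Koszul duality on the subcategories $\bfA^\nu[\alpha]$, when $e>2$ and $\nu_r>|\alpha|$ for all $r$, with an equivalence that may differ from $\theta$ \cite[Thms.~1.2, 4.25, 4.29]{M2}. On the truncations of $O^\nu_\mu$ they cover the cases $\mu_i=1$ and $\mu_{i+1}=0$ \cite[Thms.~4.20, 4.21]{M2}. Corollary \ref{coro:A} below treats $\bfA^\nu[\alpha]$ with no condition on $e$ or $\nu$. There is also a variant of the conjecture over a deformation ring \cite[Conj.~2.12]{M2}. We obtain it for $\nu=(1^N)$ and residue field $\bbC$. We make no claim about the deformed categories of other parabolic types.

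In finite type, the duality between translation and Zuckerman functors is due to Ryom-Hansen \cite{RH}, see also \cite{MOS}. Categorical actions built from affine singular Soergel bimodules appear in \cite{MT,EL}, and \cite{EL} proves a uniqueness theorem for categorifications of Fock spaces. The functor $\Phi$ below is a multiplicative form of these bimodules. Our contribution is to identify it with the Kazhdan--Lusztig functor on the whole category. The method is that of Soergel \cite{So}, in the deformed form developed by Fiebig \cite{F1,F2}.

The paper is arranged as follows. Section \ref{sec:O} computes $F$ and $X$ through Soergel's functor $\bbV$ and proves Theorem \ref{thm:A}. Section \ref{sec:uniq} shows that the remaining freedom in $T$ is a $2$-cocycle on $\bbZ^N$, trivializes it, and proves Theorem \ref{thm:B}. Section \ref{sec:gr} constructs compatible graded lifts, and Section \ref{sec:K} proves Theorem \ref{thm:C}.

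\section{The category $O$}\label{sec:O}

The category $O^\nu_{-e}$ is a Serre subcategory of $O_{-e}=O^{(1^N)}_{-e}$, and $E$, $F$, $X$, $T$, $\theta$ are obtained on it by restriction. So it suffices to prove Theorems \ref{thm:A} and \ref{thm:B} for $O_{-e}$.

\subsection{The affine Weyl group}

Put $P=\bbZ^N$, with basis $\epsilon_1,\dots,\epsilon_N$. For $r<s$ and $a\in\bbZ$, the reflection $t_{r,s,a}$ replaces $(\lambda_r,\lambda_s)$ by $(\lambda_s+ae,\lambda_r-ae)$. These reflections generate the affine Weyl group $W$. The antidominant weights
$$
D=\{\lambda\in P;\ \lambda_1\leqslant\dots\leqslant\lambda_N\leqslant\lambda_1+e\}
$$
form a fundamental domain, whose walls give the simple reflections. Every infinite subset of $W$ is cofinal for the Bruhat order. Indeed, proper parabolic subgroups are finite, so a long reduced word can be cut into many pieces that each contain all the simple reflections.

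An \emph{edge} $(\lambda,r)$ is the segment from $\lambda$ to $\lambda+\epsilon_r$. A \emph{path} $(\lambda;r,s)$ is the edge $(\lambda,r)$ followed by $(\lambda+\epsilon_r,s)$. The group $W$ acts on edges and on paths.

\subsection{The deformation ring}

Let $(R,\kappa,\tau_1,\dots,\tau_N)$ be a local analytic deformation ring in general position of dimension $\leqslant2$, as in \cite[Sec.~2.4]{M2}, with residue field $\bbC$. Let $K$ be its field of fractions. For example, take the germs of holomorphic functions on a small closed bidisc with coordinates $z,\hbar$, localize at the origin, and put $\kappa=e+\hbar$, $\tau_r=c_rz+d_r\hbar$, with the $c_r,d_r\in\bbC$ algebraically independent over $\mathbb Q$. The ring $R$ is regular local, and the elements
$$
h_t=\tau_r-\tau_s-a(\kappa-e),\qquad t=t_{r,s,a},
$$
are nonzero, pairwise coprime and not invertible. To use $R$ with another integer $e'$ in place of $e$, we multiply $\kappa$ and the $\tau_r$ by $e'/e$.

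\begin{df}
An $R$-valued function $f$ on a subset of a $W$-set is \emph{regular} if $f(t\sigma)\equiv f(\sigma)\bmod h_t$ for each reflection $t$, whenever both sides are defined. Let $Z$ be the ring of regular functions on $P$.
\end{df}

Set $q=\exp(2\pi\sqrt{-1}/\kappa)$, let $\zeta$ be its image in $\bbC$, and set
$$
x_r(\lambda)=\exp\bigl(2\pi\sqrt{-1}(\lambda_r+\tau_r)/\kappa\bigr).
$$
For $t=t_{r,s,a}$ we have
$$
x_r(t\lambda)/x_s(\lambda)=x_r(\lambda)/x_s(t\lambda)=\exp(2\pi\sqrt{-1}\,h_t/\kappa).
$$
Hence $(\lambda,r)\mapsto x_r(\lambda)$ is a regular function on edges, and for $r<s$
\begin{equation}\label{eq:diff}
x_r(\lambda)-x_s(\lambda)\in
\begin{cases}
R^\times&\text{if }\lambda_r\not\equiv\lambda_s\bmod e,\\
h_tR^\times&\text{if }t=t_{r,s,a}\text{ fixes }\lambda.
\end{cases}
\end{equation}

\subsection{Blocks and specialization}

We recall some facts from \cite{F1,F2}, see also \cite[Secs.~3.2--3.4]{M2}. Let $O^\Delta_R$ be the category of $R$-deformed modules with a finite filtration by Verma modules $\Delta^\lambda_R$, $\lambda\in P$. Over $K$ these modules become direct sums of the pairwise non-isomorphic simple modules $\Delta^\lambda_K$, and $\Hom$ commutes with this base change. So $R$-linear functors and their morphisms extend to $K$.

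Over $R$ and over $\bbC$ there is one block $\calO_o$ for each $o\in D$, with Verma modules $\Delta^{wo}$, $w\in W$. Over $\bbC$ all objects have finite length, and $\Delta^o$ is simple and is the socle of each $\Delta^{wo}$. The \emph{truncation} ${}^v\calO_o$ is the Serre subcategory generated by the $\Delta^{wo}$ with $w\leqslant v$. It is a highest weight category. The projective cover ${}^vP^o$ of $\Delta^o_R$ in it has a Verma flag in which each of its Verma modules occurs once. We fix a cofinal chain $1=v_0<v_1<\cdots$ and surjections ${}^{v_{n+1}}P^o\to{}^{v_n}P^o$. Their kernels are $\Delta$-filtered.

An exact functor $G$ over $\bbC$ is \emph{defined over $R$} if it comes with an exact $R$-linear functor $G_R$ on $\Delta$-filtered modules and an isomorphism $\bbC\otimes G_R(M)\simeq G(\bbC\otimes M)$, natural in $M$. Here $G_R$ takes values in $\Delta$-filtered modules or in free $R$-modules of finite rank. We often omit the index $R$.

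\begin{lem}\label{lem:spec}
Each morphism $\phi\colon G_R\to G'_R$ specializes to a unique morphism $G\to G'$.
\end{lem}
\begin{proof}
The projective objects of a truncation over $\bbC$, and the maps between them, lift to $R$. So $\bbC\otimes\phi$ is natural on these objects and extends uniquely to the truncation by right exactness. Writing a $\Delta$-filtered $M$ as a quotient of a projective, we see that the extension equals $\bbC\otimes\phi_M$ on $\bbC\otimes M$. Hence the extensions for different truncations agree.
\end{proof}

\subsection{The functor $\bbV$}

A \emph{lattice} is a finitely generated $R$-module $V$ spanning a finite dimensional graded space $KV=\bigoplus_{\lambda\in P}V_\lambda$. Morphisms are graded $K$-linear maps preserving these $R$-modules. The ring $Z$ acts on $KV$, with $z$ acting on $V_\lambda$ by $z(\lambda)$. Put
$$
\bbV M=\bigoplus_{o\in D}\varinjlim_n\Hom({}^{v_n}P^o,M).
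$$
The limit stabilizes. For $M\in O^\Delta_R$, the isotypic decomposition of $K\otimes M$ makes $\bbV M$ a lattice.

\begin{prop}[Fiebig]\label{prop:V}
$(a)$ The functor $\bbV$ is exact and defined over $R$. The lattice $\bbV\Delta_R^\lambda$ is free of rank one and lies in degree $\lambda$.

$(b)$ The functor $\bbV$ from $O^\Delta_R$ to lattices is fully faithful.

$(c)$ The ring $\bbV({}^vP^o)=\End({}^vP^o)$ is the ring of regular functions on $\{wo;\ w\leqslant v\}$. In particular, each $\bbV M$ is stable under $Z$.
\end{prop}
\begin{proof}
Part $(a)$ follows from the facts above. Parts $(b)$ and $(c)$ are proved in \cite{F2} for a localized symmetric algebra. We recall why the proof applies to $R$. A prime $\frakp$ of height one contains at most one $h_t$. So a block over $R_\frakp$ has one Verma module, or two, with labels $\lambda$ and $t\lambda$. By its Verma multiplicities, $R_\frakp\otimes{}^vP^o$ is the sum of the antidominant projectives of the truncated blocks. For such blocks $(b)$ and $(c)$ hold by \cite[Sec.~3.1]{F2}; the parameter $h$ there is $h_t$, by \cite[Prop.~3.4]{F1} and base change. Finally, $\Delta$-filtered modules are free over $R$, so each $\Hom$ space is the intersection of its localizations at these primes.
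\end{proof}

We also use the following form of Fiebig's equivalence, see \cite[Thm.~11]{F2}, \cite[Prop.~5.24]{RSVV} and \cite[Lem.~2.10]{M2}.

\begin{prop}\label{prop:Fie}
Let $o$ and $o'$ be antidominant for $e$ and $e'$ respectively, with the same stabilizer in $W$. There is an equivalence $\calO_o\to\calO_{o'}$, specialized from an $R$-linear equivalence of the deformed blocks, taking $\Delta^{wo}$ to $\Delta^{wo'}$.\qed
\end{prop}

Such an equivalence matches the systems of projective covers, so it commutes with $\bbV$. The equivalence $\theta$ is the sum of these for $o'=\Upsilon(o)$. Thus $\overline\bbV\theta\simeq\Upsilon_*\bbV$, where $\Upsilon_*$ relabels the degrees of a lattice.

\subsection{Categorical representations}

\begin{df}
An \emph{admissible datum} consists of biadjoint endofunctors $E,F$ of $O_{-e}$ defined over $R$, and of $X\in\End(F_R)$, $T\in\End(F_R^2)$, such that:
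\begin{itemize}
\item[(A1)] With $X_1=FX$ and $X_2=XF$, we have $(T-q)(T+1)=0$ and $X_2T=TX_1+(q-1)X_2$. The endomorphisms $T_1=FT$ and $T_2=TF$ of $F_R^3$ satisfy the braid relation.
\item[(A2)] Over $\bbC$, the generalized $\zeta^i$-eigenspaces $E_i$, $F_i$ of $X$ satisfy
$$
[F_i\Delta^\lambda]=\sum_{\lambda_r\equiv i}[\Delta^{\lambda+\epsilon_r}],\qquad
[E_i\Delta^\lambda]=\sum_{\lambda_r\equiv i+1}[\Delta^{\lambda-\epsilon_r}].
$$
\item[(A3)] We have $F\Delta_K^\lambda=\bigoplus_{r=1}^N\Delta_K^{\lambda+\epsilon_r}$, and $X$ acts on the $r$th summand by $x_r(\lambda)$.
\end{itemize}
\end{df}

The Kazhdan--Lusztig datum is admissible by \cite[Sec.~5.4]{RSVV}; see \cite[Prop.~2.8, Secs.~2.10 and 2.18]{M2} for this normalization. Over $R$, the functor $F_i$ is the summand of $F$ that takes $O_\mu$ to $O_{\mu-\alpha_i}$.

\subsection{The functor $\Phi$}

Let $V$ be a lattice. Consider $\bigoplus_{(\lambda,r)}V_\lambda$, the sum being over all edges, and put the summand $(\lambda,r)$ in degree $\lambda+\epsilon_r$. Let $X$ act on this summand by $x_r(\lambda)$, and let $\iota$ be the diagonal embedding of $KV$. Define the lattice
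$$
\Phi V=\sum_{j\geqslant0}X^j\iota(V).
$$
For fixed $\lambda$ the $x_r(\lambda)$ are distinct, so
$$
K\Phi V=\bigoplus_{(\lambda,r)}V_\lambda=\bigoplus_{j<N}X^j\iota(KV).
$$
Define $\Phi_i$ in the same way, using only the edges with $\lambda_r\equiv i$. Eigenvalues of $X$ belonging to different $i$ differ by units, so $\Phi=\bigoplus_i\Phi_i$.

\begin{lem}\label{lem:key}
Let $G$ be a functor from $\calO_o$ to a category $O_{-e'}$, defined over $R$. Assume that all the $G\Delta^{wo}$ have Verma flags of the same length $m$. Regard $\bbV$ and $\bbV G$ as functors to $R$-modules.

$(a)$ For each $b\in\bbV G\Delta^o_R$ there is a morphism $\bbV\to\bbV G$ taking $1\in\bbV\Delta^o_R$ to $b$.

$(b)$ A morphism $\bbV^{\oplus m}\to\bbV G$ that is invertible on $\Delta^o_R$ is invertible.
\end{lem}
\begin{proof}
By exactness, $b$ lifts to a compatible system $b_n\in\bbV G({}^{v_n}P^o)$. Send $f\colon{}^{v_n}P^o\to M$ to $\bbV G(f)(b_n)$. This proves $(a)$.

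For $(b)$, specialize to $\bbC$. The equality $\dim\bbV GM=m\dim\bbV M$ holds for Verma modules, hence for all $M$. So both functors kill all simple objects other than $\Delta^o$. The morphism is therefore invertible on all simple objects, and by exactness on all objects. Nakayama's lemma gives the result over $R$.
\end{proof}

\begin{prop}\label{prop:Phi}
For each admissible datum there is an isomorphism of functors to lattices $\gamma\colon\Phi\bbV\to\bbV F$ that commutes with $X$. It restricts to $\Phi_i\bbV\simeq\bbV F_i$.
\end{prop}
\begin{proof}
We work on one block $\calO_o$. Let $L=\Delta^o$, over $\bbC$. We claim that $\bbV FL$ is a cyclic $\bbC[X]$-module. Suppose that $o$ has $m>0$ coordinates congruent to $i$. By (A2), $\dim\bbV F_iL=m$, and $m$ is maximal with $F_i^mL\ne0$. For a simple object in an $\mathfrak{sl}_2$-categorification, the latter implies
$$
\End(F_iL)=\bbC[X]/(X-\zeta^i)^m,
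$$
by \cite[Prop.~5.20]{CR}. So the image of $(X-\zeta^i)^{m-1}$ is a nonzero submodule of the $\Delta$-filtered module $F_iL$. It contains an antidominant simple module, so $\bbV$ does not kill it. Thus $X$ has a single Jordan block on $\bbV F_iL$. The $\zeta^i$ are distinct, and the claim follows.

Lift a cyclic vector to $\bbV F\Delta^o_R$, and let $\beta\colon\bbV\to\bbV F$ be given by Lemma \ref{lem:key}$(a)$. By Nakayama's lemma and Lemma \ref{lem:key}$(b)$, the morphism
\begin{equation}\label{eq:beta}
(\beta,X\beta,\dots,X^{N-1}\beta)\colon\bbV^{\oplus N}\to\bbV F
\end{equation}
is invertible. Define a natural $K$-linear bijection $\gamma\colon K\Phi\bbV M\to K\bbV FM$ by $X^j\iota(v)\mapsto X^j\beta(v)$ for $j<N$. If $M=\Delta^\lambda$, then $\prod_r(X-x_r(\lambda))$ kills both sides, so $\gamma$ commutes with $X$. It is also graded, because on both sides the $x_r(\lambda)$-eigenspace has degree $\lambda+\epsilon_r$. Over $K$ each $M$ is a sum of Verma modules, so both properties hold for all $M$. Finally, $\gamma(\Phi\bbV M)=\sum_jX^j\beta(\bbV M)=\bbV FM$ by (\ref{eq:beta}).
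\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Let $i\in[0,e-1]$ and $\lambda_r=ne+i$. Then $\Upsilon(\lambda_r)=n(e+1)+\Upsilon(i)$. Since $\overline\kappa=\kappa(e+1)/e$ and $\overline\tau_r=\tau_r(e+1)/e$, we get
$$
\overline x_r(\Upsilon\lambda)=c_i\,x_r(\lambda),\qquad c_i=\overline q^{\,\Upsilon(i)}q^{-i}\in R^\times.
$$
Multiplying $X$ by $c_i$ does not change the lattice $\Phi_iV$. For $i\ne k$ we have $\Upsilon(\lambda+\epsilon_r)=\Upsilon\lambda+\epsilon_r$, and therefore $\overline\Phi_{\Upsilon(i)}\Upsilon_*=\Upsilon_*\Phi_i$.

Now take $i=k$. No coordinate of $\Upsilon\lambda$ is congruent to $k+1$ modulo $e+1$. So the summands of $K\overline\Phi_{k+1}\overline\Phi_k\Upsilon_*V$ are indexed by the paths $(\Upsilon\lambda;r,r)$ with $\lambda_r\equiv k$. Such a path ends at $\Upsilon\lambda+2\epsilon_r=\Upsilon(\lambda+\epsilon_r)$. The two operators $\overline X$ act on its summand by $c_kx_r(\lambda)$ and $\overline qc_kx_r(\lambda)$. Hence $\overline\Phi_{k+1}\overline\Phi_k\Upsilon_*=\Upsilon_*\Phi_k$.

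Proposition \ref{prop:Phi}, applied at both levels, now gives
$$
\overline\bbV F'_i\theta\simeq\Upsilon_*\Phi_i\bbV\simeq\Upsilon_*\bbV F_i\simeq\overline\bbV\theta F_i
$$
for all $i$. So $F_i'\theta\simeq\theta F_i$ over $R$ by Proposition \ref{prop:V}$(b)$, and over $\bbC$ by Lemma \ref{lem:spec}. Taking adjoints gives the statement for $E_i$.\qed

\section{Uniqueness of the categorical representation}\label{sec:uniq}

\subsection{Regular functions}

\begin{lem}\label{lem:interp}
A regular function $\eta$ on edges has the form $\eta(\lambda,r)=\sum_{j<N}z_j(\lambda)x_r(\lambda)^j$ with $z_j\in Z$. Hence, if its values are units, multiplication by $\eta$ is an automorphism of $\Phi\bbV$.
\end{lem}
\begin{proof}
Let $p_\lambda$ be the polynomial over $K$ of degree $<N$ with $p_\lambda(x_r(\lambda))=\eta(\lambda,r)$ for all $r$. Let $\frakp$ be a prime of height one. By (\ref{eq:diff}), at most one difference $x_r(\lambda)-x_s(\lambda)$ with $r<s$ lies in $\frakp$. By regularity, this difference divides $\eta(\lambda,r)-\eta(\lambda,s)$. Newton interpolation, starting with these two nodes, shows that $p_\lambda$ has coefficients in $R_\frakp$. So it has coefficients in $R$.

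Suppose $t\lambda\ne\lambda$. Modulo $h_t$, the polynomial $p_{t\lambda}-p_\lambda$ vanishes at all the $x_r(\lambda)$. Their Vandermonde determinant is coprime to $h_t$ by (\ref{eq:diff}). Hence $h_t$ divides $p_{t\lambda}-p_\lambda$. For the last claim, apply this to $\eta^{\pm1}$ and use Proposition \ref{prop:V}$(c)$.
\end{proof}

\begin{lem}\label{lem:ext}
Let $z$ be a regular function on $\{y\in W;\ y<w\}$. There is $c\in R$ such that $c\equiv z(tw)\bmod h_t$ for all reflections $t$ with $tw<w$.
\end{lem}
\begin{proof}
Take the localized Schubert classes of Kostant and Kumar \cite{KK} and substitute $\tau_r-\tau_s-a(\kappa-e)$ for the root $\epsilon_r-\epsilon_s+a\delta$. This gives regular functions $\xi^y$ on $W$, supported on $\{y';\ y'\geqslant y\}$, with $\xi^y(y)=\pm\prod_{ty<y}h_t$. If $y$ is minimal in the support of $z$, then $z(y)$ is divisible by each factor of this product, hence by the product. Subtracting multiples of the $\xi^y$ in turn, we write $z$ as the restriction of an $R$-linear combination of them. Let $c$ be the value of this combination at $w$.
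\end{proof}

\subsection{Cocycles}

We use multiplicative cochains on the tiling of $\mathbb R^N$ by unit cubes. For a function $f$ on $P$ and a function $\eta$ on edges, set
$$
df(\lambda,r)=\frac{f(\lambda+\epsilon_r)}{f(\lambda)},\qquad
d\eta(\lambda;r,s)=\frac{\eta(\lambda,r)\,\eta(\lambda+\epsilon_r,s)}{\eta(\lambda,s)\,\eta(\lambda+\epsilon_s,r)}.
$$
A \emph{$2$-cocycle} is a function $u$ on the paths with $r\ne s$ such that $u(\lambda;r,s)u(\lambda;s,r)=1$ and, for distinct $r,s,p$,
\begin{multline}\label{eq:cocycle}
u(\lambda;r,s)\,u(\lambda+\epsilon_s;r,p)\,u(\lambda;s,p)\\
=u(\lambda+\epsilon_r;s,p)\,u(\lambda;r,p)\,u(\lambda+\epsilon_p;r,s).
\end{multline}
As $\mathbb R^N$ is contractible, $1$-cocycles and $2$-cocycles with values in any abelian group are coboundaries. We need a version of this that respects regularity.

\begin{prop}\label{prop:H2}
Let $u$ be a regular $2$-cocycle with values in $R^\times$. Assume that $u(\lambda;r,s)\equiv1\bmod h_t$ whenever $t=t_{r,s,a}$ fixes $\lambda$. Then $u=d\eta$ for a regular function $\eta$ with values in $R^\times$.
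\end{prop}
\begin{proof}
\emph{Step 1.} Choose $\eta_0$ with values in $R^\times$ and $d\eta_0=u$. Let $t=t_{r,s,a}$. Since $u$ is regular, $\sigma\mapsto\eta_0(t\sigma)/\eta_0(\sigma)$ is a $1$-cocycle modulo $h_t$. Write it as $df_t$, with $f_t\colon P\to(R/h_t)^\times$.

Suppose $t\lambda=\lambda$. For $p\ne r,s$ the edge $(\lambda,p)$ is fixed by $t$, so $f_t(\lambda+\epsilon_p)=f_t(\lambda)$. Moreover
$$
f_t(\lambda+\epsilon_r+\epsilon_s)/f_t(\lambda)=u(\lambda;r,s)^{-1}=1\quad\text{in }R/h_t.
$$
Thus $f_t$ is constant on the fixed points of $t$. Normalize it to be $1$ there. The function $f_t(\lambda)f_t(t\lambda)$ has trivial coboundary, so it is identically $1$.

For $f\colon P\to R^\times$ put $\eta=\eta_0/df$ and $g_t(\lambda)=f_t(\lambda)f(\lambda)/f(t\lambda)\in(R/h_t)^\times$. Then $g_t(t\lambda)=g_t(\lambda)^{-1}$, and $g_t=1$ on the fixed points of $t$. For an edge $\sigma$ from $\lambda$ to $\lambda'$ we have
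\begin{equation}\label{eq:g}
\eta(t\sigma)/\eta(\sigma)=g_t(\lambda')/g_t(\lambda)\quad\text{in }R/h_t.
\end{equation}
So it suffices to find $f$ with $g_t=1$ for all $t$.

\emph{Step 2.} The set $D$ is connected by edges with both ends in $D$. Indeed, raising by one the last minimal coordinate preserves $D$, and repeating this leads from any point through all large constant weights. Also, each simple reflection fixes one of the points $0$ and $(0,\dots,0,e)$ of $D$.

\emph{Step 3.} List $W=\{w_0,w_1,\dots\}$ by nondecreasing length and put $D_n=\bigcup_{j\leqslant n}w_jD$. We define $f$ on $D_n$ by induction, so that $g_t(\lambda)=1$ whenever $\lambda,t\lambda\in D_n$. On $D_0=D$ take $f=1$.

Let $n>0$, $w=w_n$, and let $S$ be the set of reflections $t$ with $tw<w$. For $t\in S$ we have $twD\subset D_{n-1}$. So $g_t=1$ on $wD\cap D_{n-1}$ for all $t\in S$. This intersection is nonempty by Step 2, because $ws<w$ for some simple reflection $s$. We extend $f$ to $wD$, keeping $g_t=1$ for $t\in S$, by induction on the distance to $wD\cap D_{n-1}$ in the graph $wD$.

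Let $\lambda'$ be a new point. Choose an edge $\sigma=w\sigma_0$ of $wD$ joining it to a point at smaller distance. For $y<w$ the edge $y\sigma_0$ lies in $D_{n-1}$. By (\ref{eq:g}), the function $y\mapsto\eta(y\sigma_0)$ is regular on $\{y<w\}$. Lemma \ref{lem:ext} gives $c\in R$ with $c\equiv\eta(t\sigma)\bmod h_t$ for all $t\in S$. It is a unit, because $S\ne\emptyset$ and the $h_t$ lie in the maximal ideal. Define $f(\lambda')$ by the condition $\eta(\sigma)=c$. Then (\ref{eq:g}) gives $g_t(\lambda')=1$ for all $t\in S$.

It remains to see that there are no other conditions. Let $\lambda=wo\notin D_{n-1}$ with $o\in D$, and suppose $\lambda\ne t\lambda\in D_n$. Then $w$ is the shortest element of $wW_o$, where $W_o$ is the stabilizer of $o$. If $tw>w$, the shortest element of $twW_o$ is $\geqslant w$ and differs from $w$. It is then longer than $w$, which contradicts $t\lambda\in D_n$. So $t\in S$.
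\end{proof}

\subsection{The endomorphism $T$}

An element $v$ of $K\Phi^2V$ has one component $v(\lambda;r,s)\in V_\lambda$ for each path. The operators $X_1$, $X_2$ multiply it by $x_r(\lambda)$ and $x_s(\lambda+\epsilon_r)$ respectively. We view $X_1,X_2$ as regular functions on paths. Note that $X_2-X_1$ never vanishes, and that $X_2-qX_1$ vanishes exactly when $r=s$. Put
$$
a=\frac{(q-1)X_2}{X_2-X_1},\qquad b=q-a=\frac{X_2-qX_1}{X_2-X_1},\qquad v^\flat(\lambda;r,s)=v(\lambda;s,r).
$$
An isomorphism $\gamma$ as in Proposition \ref{prop:Phi} identifies $\Phi^d\bbV$ with $\bbV F^d$ for all $d$.

\begin{thm}\label{thm:uniq}
For each admissible datum, $\gamma$ can be chosen so that $T$ acts on $\Phi^2\bbV$ by the Demazure--Lusztig operator $v\mapsto av+bv^\flat$. Hence for any two admissible data there is an isomorphism between their functors $F$ that intertwines both $X$ and $T$.
\end{thm}
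\begin{proof}
Start with any $\gamma$. The operator $T$ is natural and preserves degrees. So over $K$ it is determined by its values on Verma modules, and it preserves both ends of a path. Thus $Tv=a'v+cv^\flat$ for some $K$-valued functions $a',c$ on paths, with $c=0$ when $r=s$.

The diagonal part of $X_2T=TX_1+(q-1)X_2$ gives $a'=a$. For $r\ne s$, the quadratic relation gives $cc^\flat=(q-a)(a+1)=bb^\flat$. So $c=ub$ with $uu^\flat=1$. For distinct $r,s,p$, compare the coefficients of $v(\lambda;p,s,r)$ in the components $(\lambda;r,s,p)$ of $T_1T_2T_1v$ and $T_2T_1T_2v$. This shows that $c$ satisfies (\ref{eq:cocycle}). So does $b$, because $b(\lambda;r,s)$ involves only the coordinates $\lambda_r,\lambda_s$. Hence $u$ is a $2$-cocycle with values in $K^\times$.

Next, apply $T$ to $\iota\iota(1)$, where $1\in\bbV({}^{v_n}P^o)$. By Proposition \ref{prop:V}$(c)$, on the paths starting in this truncation the function $a+c$ is a polynomial in $X_1,X_2$ whose coefficients are regular functions of $\lambda$. Division with remainder gives
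$$
c-b=a+c-q=(X_2-qX_1)\,g(X_1,X_2)+g_0(X_1),
$$
with coefficients of the same kind. Taking $r=s$ shows that $g_0(X_1)$ is the zero function. Therefore
$$
u=1+(X_2-X_1)\,g(X_1,X_2).
$$
As $n$ and $o$ are arbitrary, $u$ has values in $R$ and is regular. Its values are units since $uu^\flat=1$. By (\ref{eq:diff}), it satisfies the remaining hypothesis of Proposition \ref{prop:H2}.

So $u=d\eta$ with $\eta$ regular. By Lemma \ref{lem:interp} we may replace $\gamma$ by $\gamma\circ\eta$. This replaces $T$ by $m^{-1}Tm$, where $m(\lambda;r,s)=\eta(\lambda,r)\eta(\lambda+\epsilon_r,s)$. So it replaces $c$ by $c/d\eta=b$, which proves the first claim. The second follows from Proposition \ref{prop:V}$(b)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

By \cite[Thm.~B.18]{M1}, as applied in \cite[Secs.~2.18, 2.19]{M2}, the induced structure $(E',F',X',T')$ is the specialization of a structure over $R$ with Hecke parameter $q$. Over $K$, the operator $X'$ acts on the summand $\Delta^{\Upsilon(\lambda+\epsilon_r)}$ of $F'\Delta^{\Upsilon\lambda}$ by $x_r(\lambda)$. So its transport along $\theta$ satisfies (A1) and (A3). It satisfies (A2) by Theorem \ref{thm:A}. Apply Theorem \ref{thm:uniq} to this datum and to the Kazhdan--Lusztig datum, and specialize by Lemma \ref{lem:spec}.\qed

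\section{Graded lifts of the functors}\label{sec:gr}

\subsection{Wall functors}

Let $J$ be a proper subset of the set of simple reflections, and let $W^J$ be the set of shortest representatives of $W/W_J$. At a suitable level, $J$ is the set $J(o)$ of simple reflections fixing an antidominant weight $o$. By Proposition \ref{prop:Fie} we identify all the blocks with $J(o)=J$ with one category $\calO_J$. Write $\Delta(w)$, $\nabla(w)$, $L(w)$ for its standard, costandard and simple objects, and $\calO^\nu_J$ for its parabolic subcategory.

\begin{df}
Let $J\subset J'$. A \emph{wall functor} $\Psi\colon\calO_J\to\calO_{J'}$ is a functor with a biadjoint $\Psi^*$, both defined over $R$ and preserving the parabolic subcategories, such that
$$
\Psi\Delta(w)\simeq\Delta(w),\qquad[\Psi^*\Delta(w)]=\sum_{y\in W_{J'}/W_J}[\Delta(wy)].
$$
\end{df}

A composition of wall functors is a wall functor.

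\begin{lem}\label{lem:fact}
$(a)$ If $F_i$ is nonzero on $\calO_o$, it maps $\calO_o$ to a single block $\calO_{o'}$. Put $J=J(o)$, $J'=J(o')$. There are wall functors $\Psi_1\colon\calO_{J\cap J'}\to\calO_J$ and $\Psi_2\colon\calO_{J\cap J'}\to\calO_{J'}$ such that, between these blocks, $F_i\simeq\Psi_2\Psi_1^*$ and $E_i\simeq\Psi_1\Psi_2^*$.

$(b)$ For each $J$ there is a wall functor $\Psi_J\colon\calO_\emptyset\to\calO_J$.
\end{lem}
\begin{proof}
Take the smallest value congruent to $i$ among the coordinates of $o$, and let $r$ be its last position. Then $o'=o+\epsilon_r$ lies in $D$. Take $k=i$. The weight $o''=\Upsilon o+\epsilon_r$ is the midpoint of $\Upsilon o$ and $\Upsilon o'$. So it is antidominant, and $J(o'')=J\cap J'$. Let $\Psi_1$ and $\Psi_2$ be the restrictions of $\theta^{-1}\overline E_i$ and $\theta^{-1}\overline F_{i+1}$ to its block. The weight $o''$ has exactly one coordinate congruent to $i+1$ modulo $e+1$. Also, the stabilizer of any weight permutes transitively the positions with a given residue. So (A2) shows that $\Psi_1,\Psi_2$ are wall functors, and Theorem \ref{thm:A} gives $(a)$.

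If $J(o)\ne\emptyset$, then two coordinates of $o$ have the same residue $i$. For this $i$ we have $J\cap J'\ne J$. So $(b)$ follows by induction on $|J|$.
\end{proof}

\begin{lem}\label{lem:wall}
Let $\Psi\colon\calO_J\to\calO_{J'}$ be a wall functor.

$(a)$ Over $R$ there is an isomorphism $\bbV\simeq\bbV\Psi$ taking the component of degree $wW_J$ into that of degree $wW_{J'}$.

$(b)$ For $x\in W^J$ we have $\Psi L(x)\simeq L(x)$ if $x\in W^{J'}$, and $\Psi L(x)=0$ otherwise.
\end{lem}
\begin{proof}
Part $(a)$ is Lemma \ref{lem:key} with $m=1$; the degrees can be checked on Verma modules.

Part $(b)$ is proved as for translation functors. Since $\Psi^*$ preserves $\Delta$-filtered modules, $\Psi$ preserves $\nabla$-filtered ones. So $\Psi L(x)$ is the image of a map $\Delta(x)\to\nabla(x)$, and is $L(x)$ or $0$. Let $x_0$ be shortest in $xW_{J'}$. No composition factor of $\Delta(x_0)$ other than $L(x_0)$ has its label in $xW_{J'}$, so $\Psi L(x_0)\ne0$. If $x\ne x_0$, then $\Delta(x)$ has both $L(x)$ and $L(x_0)$ as composition factors, while $L(x_0)$ occurs once in $\Psi\Delta(x)$. So $\Psi L(x)=0$.
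\end{proof}

\subsection{Graded categories}

Let ${}^vC_J=\bbC\otimes\End({}^vP^o)$, where $J(o)=J$. This is the cohomology ring of a Schubert variety, graded by $\deg\xi^y=2\ell(y)$. If $J\subset J'$ and $v$ is longest in $vW_{J'}$, the inclusion of regular functions induces a graded map ${}^vC_{J'}\to{}^vC_J$. We use the following results of \cite{SVV}, in the form recalled in \cite[Prop.~3.21, Lem.~3.23, Sec.~4.6]{M2}.
\begin{itemize}
\item[(K1)] The basic algebra ${}^vA_J$ of ${}^v\calO_J$ has a Koszul grading. It induces a Koszul grading on ${}^v\calO^\nu_J$.
\item[(K2)] The functor $\bbV$ from ${}^v\calO_J$ to ${}^vC_J$-modules is fully faithful on projective objects and has a graded lift.
\end{itemize}

A graded lift of an indecomposable module is unique up to isomorphism and shift \cite[Lem.~2.5.3]{BGS}. So by (K2), a graded projective ${}^vA_J$-module is the same as a projective $Q\in{}^v\calO_J$ together with a grading of the ${}^vC_J$-module $\bbV Q$. For $v'\leqslant v$, the largest quotient $Q'$ of $Q$ in ${}^{v'}\calO_J$ is obtained by dividing out the images of all maps from certain gradable projectives. So a grading of $\bbV Q$ induces one of $\bbV Q'$. This embeds the graded version of ${}^{v'}\calO_J$ in that of ${}^v\calO_J$. Let $\widetilde\calO_J$ be the union, and define $\widetilde\calO^\nu_J$ and $\widetilde O^\nu_\mu$ accordingly. The shift is $(M\langle n\rangle)_j=M_{j-n}$.

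Grade $L(1)$ so that $\bbV L(1)$ lies in degree $0$. The Ext-quiver of each truncation is connected and symmetric. Hence there is only one choice of graded lifts of the other $L(x)$ such that
\begin{equation}\label{eq:pos}
\Ext^1(L(x),L(y)\langle n\rangle)=0\quad\text{for all }x,y\text{ and all }n\leqslant0,
\end{equation}
namely the Koszul one. We fix these lifts. By uniqueness they do not depend on $v$.

\subsection{Graded wall functors}

The construction below extends that of \cite[Sec.~3.8]{M2}.

\begin{prop}\label{prop:gr}
Each wall functor $\Psi\colon\calO_J\to\calO_{J'}$ has a graded lift $\widetilde\Psi$, so that the following hold.

$(a)$ Up to isomorphism, $\widetilde\Psi$ depends only on $J$ and $J'$. The lifts are compatible with composition.

$(b)$ The left and right adjoints of $\widetilde\Psi$ are graded lifts of $\Psi^*$.

$(c)$ For $x,y\in W^{J'}$ we have $\widetilde\Psi L(x)\simeq L(x)$, and the map induced by $\Psi$ on $\Ext^1(L(x),L(y))$ is surjective.
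\end{prop}
\begin{proof}
Let $v$ be longest in $vW_{J'}$. Then $\Psi$ and $\Psi^*$ preserve the truncations at $v$, and hence their projective objects. Lemma \ref{lem:wall}$(a)$ identifies $\bbV\Psi Q$ with the restriction of $\bbV Q$ to ${}^vC_{J'}$. So a grading of $\bbV Q$ is also a grading of $\bbV\Psi Q$. This defines $\widetilde\Psi$ on graded projectives, and then on the graded truncation by right exactness. If $v'\leqslant v$ is also longest in its coset, then $(\Psi Q)'=\Psi(Q')$ by adjunction, and both sides carry the quotient grading. So the lifts are compatible as $v$ grows.

For two wall functors with the same source and target, Proposition \ref{prop:V}$(b)$ gives an isomorphism matching their identifications in Lemma \ref{lem:wall}$(a)$. By construction, it is homogeneous on graded projectives. For a composition we may use the composed identification. This proves $(a)$. On a truncation, $\widetilde\Psi$ is given by a graded bimodule, so its adjoints are graded lifts of $\Psi^*$. They remain adjoint on larger truncations, since they do so without gradings. This proves $(b)$.

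For $(c)$, fix $v$ and put $A={}^vA_J$. Let $P(x)$ and $P'(x)$ be the graded projective covers of $L(x)$ and $\widetilde\Psi L(x)$, for $x\in W^{J'}$, $x\leqslant v$. By Lemma \ref{lem:wall}$(b)$, the left adjoint of $\widetilde\Psi$ takes $P'(x)$ to $P(x)$. It is exact and kills no simple object, so it is faithful. Thus it gives an injective graded homomorphism
$$
A'=\End\bigl(\textstyle\bigoplus_xP'(x)\bigr)^{\rm op}\to\varepsilon A\varepsilon,
$$
where $\varepsilon$ is the sum of the idempotents $1_x$ for these $x$. Moreover $\widetilde\Psi M=\varepsilon M$, with $A'$ acting through this map. So $A'$ is nonnegatively graded, and $A'_0$ is spanned by the $1_x$. The lifts $\widetilde\Psi L(x)$ therefore satisfy (\ref{eq:pos}). Since $\bbV\widetilde\Psi L(1)$ lies in degree $0$, they are the fixed lifts. Finally, the map on $\Ext^1(L(x),L(y))$ is the transpose of the injection $1_yA'_11_x\to1_yA_11_x$.
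\end{proof}

\section{Koszul duality}\label{sec:K}

\subsection{Zuckerman functors}\label{subs:pos}

The simple objects of $\calO^\nu_J$ are labelled by the infinite set
$$
I^J=\{x\in W^J;\ x\text{ is longest in }W_\nu x\}.
$$
Consider an integral block of $\widehat{\mathfrak{sl}}_N$ at a positive level whose dominant weight $o_+$ has stabilizer $W_\nu$ for the dot action. Let $\calO^J_{\nu,+}$ be its parabolic subcategory of type $J$. Its simple objects have highest weights $x^{-1}\cdot o_+$, $x\in I^J$, and they have projective covers $P^J_+(x)$. Let $\calB^J$ be the full subcategory of these projectives, with $I^J$ as its set of objects. Its $\Hom$ spaces are finite dimensional. We view objects of $\calO^J_{\nu,+}$ as modules over $\calB^J$.

For $J\subset J'$, the category $\calB^{J'}$ is the quotient of $\calB^J$ by the morphisms that factor through sums of objects outside $I^{J'}$. The parabolic inclusion $\inc$ is restriction along this quotient. The parabolic truncation $\tr$ is its left adjoint. For arbitrary $J,J'$, the \emph{derived Zuckerman functor} is
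$$
\Zuc_J^{J'}\colon D(\calO^J_{\nu,+})\xrightarrow{\ \inc\ }D(\calO^{J\cap J'}_{\nu,+})\xrightarrow{\ L\tr\ }D(\calO^{J'}_{\nu,+}).
$$

Put $O^\mu_{\nu,+}=\bigoplus_o\calO^{J(o)}_{\nu,+}$, the sum being over the blocks $\calO_o$ of $O_\mu$. After a rotation of the Dynkin diagram in each summand, these are the blocks used in \cite[Sec.~4.7]{M2}. For $o,o'$ as in Lemma \ref{lem:fact}$(a)$, let $\Zuc_i^+$ be $\Zuc_{J(o)}^{J(o')}$ from the summand $o$ to the summand $o'$. Let $\Zuc_i^-$ be $\Zuc_{J(o')}^{J(o)}$ in the opposite direction.

\subsection{Ext algebras}

Let $\calE^J$ be the graded linear category with objects $I^J$ and morphism spaces $\Ext^*_{\calO^\nu_J}(L(x),L(y))$. These can be computed in any truncation containing both objects. By (K1), $\calE^J$ is generated in degrees $0$ and $1$. The main theorem of \cite{SVV} gives the following.
\begin{itemize}
\item[(K3)] For $v\in I^J$, the full subcategories of $\calE^J$ and $\calB^J$ on $\{x\leqslant v\}$ are isomorphic, by a functor that is the identity on objects \cite[Thm.~3.12]{SVV}.
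\end{itemize}

\begin{lem}\label{lem:EB}
$(a)$ There is an isomorphism $\calB^\emptyset\simeq\calE^\emptyset$ that is the identity on objects.

$(b)$ Having fixed it, $\Psi_J$ induces an isomorphism $\calB^J\simeq\calE^J$ for each $J$.
\end{lem}
\begin{proof}
Take a cofinal chain in $I^\emptyset$. For each term, the isomorphisms in (K3) form a nonempty torsor under a linear algebraic group. The restriction maps are compatible with homomorphisms of these groups. Their images in a fixed torsor form a decreasing sequence of cosets of closed subgroups, which stabilizes. So the inverse limit is nonempty. This proves $(a)$.

The functor $\Psi_J$ kills the $L(x)$ with $x\notin I^J$, so it induces a functor $\calB^J\to\calE^J$. Passing to a Serre subcategory does not change $\Ext^1$. So this functor is full, by Proposition \ref{prop:gr}$(c)$ and generation in degrees $0$ and $1$. By (K3), corresponding $\Hom$ spaces have the same finite dimension. This proves $(b)$.
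\end{proof}

These isomorphisms give the $\calB^J$ Koszul gradings for which all the quotient functors are graded. This defines the graded categories $\widetilde\calO^J_{\nu,+}$ and the graded Zuckerman functors. The category $D^\perf(\widetilde\calO^J_{\nu,+})$ is the bounded homotopy category of finitely generated graded projective $\calB^J$-modules.

\subsection{Pure complexes}

Let $\calS_J\subset D^b(\widetilde\calO^\nu_J)$ consist of the finite direct sums of objects $L(x)\langle n\rangle[n]$. The following description of Koszul duality is well known, compare \cite{AR}.

\begin{lem}\label{lem:pure}
There are equivalences $D^b(\widetilde\calO^\nu_J)\simeq K^b(\calS_J)$, extending the identity of $\calS_J$, under which each $\widetilde\Psi$ corresponds to $K^b(\widetilde\Psi|_{\calS_J})$.
\end{lem}
\begin{proof}
Enhance $D^b(\widetilde\calO^\nu_J)$ by the dg quotient of bounded complexes by acyclic ones \cite{Dr}. This construction is functorial for exact functors. Let $\mathcal D$ be its full dg subcategory on the objects of $\calS_J$. By Koszulity, the $\Hom$ complexes of $\mathcal D$ have cohomology only in degree $0$. So
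$$
\mathcal D\leftarrow\tau_{\leqslant0}\mathcal D\to H^0\mathcal D=\calS_J
$$
are quasi-equivalences. They are natural for exact functors preserving the subcategories $\calS_J$, and $\widetilde\Psi$ is such a functor. Pass to pretriangulated hulls, and note that $\calS_J$ generates $D^b(\widetilde\calO^\nu_J)$.
\end{proof}

By Lemma \ref{lem:EB}, the assignment $L(x)\langle n\rangle[n]\mapsto P^J_+(x)\langle-n\rangle$ identifies $\calS_J$ with the finitely generated graded projective $\calB^J$-modules. We obtain the Koszul duality
$$
\calK_J\colon D^b(\widetilde\calO^\nu_J)\to D^\perf(\widetilde\calO^J_{\nu,+}).
$$
It takes $L(x)$ to $P_+^J(x)$ and satisfies $\calK_J(M\langle1\rangle)\simeq\calK_J(M)\langle-1\rangle[-1]$, as in \cite{BGS}. Put $\calK_\mu=\bigoplus_o\calK_{J(o)}$.

\subsection{Proof of Theorem \ref{thm:C}}

Let $\Psi\colon\calO_J\to\calO_{J'}$ be a wall functor. By construction, $\widetilde\Psi_J\colon\calS_\emptyset\to\calS_J$ corresponds to the truncation of projectives. It is full and essentially surjective. We have $\widetilde\Psi\widetilde\Psi_J\simeq\widetilde\Psi_{J'}$ by Proposition \ref{prop:gr}$(a)$, and truncation is transitive. So $\widetilde\Psi|_{\calS_J}$ corresponds to $\tr$. Lemma \ref{lem:pure} gives
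\begin{equation}\label{eq:tr}
\calK_{J'}\widetilde\Psi\simeq L\tr\circ\calK_J.
\end{equation}

Let $\widetilde\Psi^*$ be the right adjoint of $\widetilde\Psi$. Then $G=\calK_J\widetilde\Psi^*\calK_{J'}^{-1}$ is right adjoint to $L\tr$ on perfect complexes. On the full derived categories, the right adjoint of $L\tr$ is $\inc$. So the counit $L\tr(GY)\to Y$ gives a natural map $GY\to\inc(Y)$. It becomes invertible after applying $\Hom(P^J_+(x)\langle n\rangle[m],\bullet)$, for all $x,n,m$. Hence it is a quasi-isomorphism, and
\begin{equation}\label{eq:inc}
\calK_J\widetilde\Psi^*\simeq\inc\circ\calK_{J'}.
\end{equation}

In the notation of Lemma \ref{lem:fact}$(a)$, put $\widetilde F_i=\widetilde\Psi_2\widetilde\Psi_1^*$ and $\widetilde E_i=\widetilde\Psi_1\widetilde\Psi_2^*$. These are graded lifts of $F_i$ and $E_i$ by Proposition \ref{prop:gr}$(b)$. By (\ref{eq:tr}) and (\ref{eq:inc}), their Koszul duals are $\Zuc_i^+$ and $\Zuc_i^-$.\qed

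\subsection{The category $\bfA$}

The category $\bfA^\nu[\alpha]$ is the Serre subcategory of a block $\calO^\nu_o$ generated by the simple modules whose labels $\lambda$ have positive coordinates. It is a highest weight subcategory, see \cite[Sec.~2.15]{M2}. So its inclusion $h$ is fully faithful on bounded derived categories and has a right adjoint $h^!$ there. Its Koszul dual is the category of modules over the full subcategory of $\calB^{J(o)}$ on the same labels. Let $\pi$ be the restriction to this subcategory, which is a Serre quotient functor. Let $\pi_!$ be the derived left adjoint of $\pi$.

\begin{coro}\label{coro:A}
Let $e\geqslant2$, and let $\nu$, $\alpha$, $i$ be arbitrary.

$(a)$ Theorem 1.2 of \cite{M2} holds without its assumptions on $e$ and $\nu$, and its equivalences can be taken to be restrictions of $\theta$.

$(b)$ The functors $\widetilde F_i$ and $h^!\widetilde E_ih$ between $D^b(\widetilde\bfA^\nu[\alpha])$ and $D^b(\widetilde\bfA^\nu[\alpha+\alpha_i])$ are Koszul dual to $\pi\,\Zuc_i^+\,\pi_!$ and $\pi\,\Zuc_i^-\,\pi_!$ respectively.
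\end{coro}
\begin{proof}
By \cite[Prop.~2.16]{M2}, the equivalence $\theta$ matches the categories $\bfA$ that occur in $(a)$. So $(a)$ follows from Theorem \ref{thm:A}. The duality $\calK$ takes the subcategory generated by the simple objects of $\bfA$ to the subcategory generated by the corresponding projectives. This gives the Koszul duality $\calK_\bfA$ for $\bfA$, with $\calK h\simeq\pi_!\calK_\bfA$. Passing to right adjoints as in (\ref{eq:inc}) gives $\calK_\bfA h^!\simeq\pi\calK$. Since $F_i$ preserves $\bfA$, its restriction is $h^!F_ih$. Now $(b)$ follows from Theorem \ref{thm:C}.
\end{proof}

The functor $h^!E_ih$ is right adjoint to $F_i$. So it is the usual functor $E_i$ of the category $\bfA$ whenever that functor is biadjoint to $F_i$. This holds if $i\ne0$, and also if $\nu_r>|\alpha|$ for all $r$, see \cite[Sec.~4.8]{M2}.

\begin{thebibliography}{99}

\bibitem{AR} P.~Achar, S.~Riche, \emph{Koszul duality and semisimplicity of Frobenius}, Ann. Inst. Fourier 63 (2013).

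\bibitem{BGS} A.~Beilinson, V.~Ginzburg, W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. 9 (1996).

\bibitem{CR} J.~Chuang, R.~Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. 167 (2008).

\bibitem{Dr} V.~Drinfeld, \emph{DG quotients of DG categories}, J. Algebra 272 (2004).

\bibitem{EL} B.~Elias, I.~Losev, \emph{Modular representation theory in type A via Soergel bimodules}, arXiv:1701.00560.

\bibitem{F1} P.~Fiebig, \emph{Centers and translation functors for the category $\calO$ over Kac--Moody algebras}, Math. Z. 243 (2003).

\bibitem{F2} P.~Fiebig, \emph{The combinatorics of category $\calO$ over symmetrizable Kac--Moody algebras}, Transform. Groups 11 (2006), arXiv:math/0305378.

\bibitem{KK} B.~Kostant, S.~Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. 62 (1986).

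\bibitem{MT} M.~Mackaay, A.-L.~Thiel, \emph{Categorifications of the extended affine Hecke algebra and the affine $q$-Schur algebra $\widehat S(n,r)$ for $3\leqslant r<n$}, Quantum Topol. 8 (2017).

\bibitem{M1} R.~Maksimau, \emph{Categorical representations and KLR algebras}, Algebra Number Theory 12 (2018), arXiv:1901.11026.

\bibitem{M2} R.~Maksimau, \emph{Affine category O, Koszul duality and Zuckerman functors}, arXiv:2007.11267.

\bibitem{MOS} V.~Mazorchuk, S.~Ovsienko, C.~Stroppel, \emph{Quadratic duals, Koszul dual functors, and applications}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem{RSVV} R.~Rouquier, P.~Shan, M.~Varagnolo, E.~Vasserot, \emph{Categorifications and cyclotomic rational double affine Hecke algebras}, Invent. Math. 204 (2016).

\bibitem{RH} S.~Ryom-Hansen, \emph{Koszul duality of translation- and Zuckerman functors}, J. Lie Theory 14 (2004).

\bibitem{SVV} P.~Shan, M.~Varagnolo, E.~Vasserot, \emph{Koszul duality of affine Kac--Moody algebras and cyclotomic rational double affine Hecke algebras}, Adv. Math. 262 (2014).

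\bibitem{So} W.~Soergel, \emph{Kategorie $\calO$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990).

\bibitem{VV} M.~Varagnolo, E.~Vasserot, \emph{Cyclotomic double affine Hecke algebras and affine parabolic category $\calO$}, Adv. Math. 225 (2010).

\end{thebibliography}

\end{document}
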